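\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\Null}{Null}
\newcommand{\nH}{\mathrm{E_{nH}}}
\newcommand{\dc}{\mathrm{dd^c}}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\vrel}{v_{\mathrm{rel}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}

\begin{document}

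\title{Hermitian null loci without volume bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, on every compact complex manifold, the non-Hermitian locus of a nef $(1,1)$-form is the union of the subvarieties on which a relative Monge--Amp\`ere volume vanishes. This frees Dang's numerical version of Nakamaye's theorem from all hypotheses on the manifold, once the volume is normalized. For the unnormalized lower volume of Guedj and Lu, we show that positivity passes to submanifolds, so that Dang's theorem holds as stated under the bounded mass property alone. Finally, we show that the lower volume of a Hermitian metric vanishes on the twistor space of a Hopf surface. This answers a question of Guedj and Lu in the negative, and shows that the unnormalized volume cannot detect bigness in general.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

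A theorem of Nakamaye \cite{Nak00} identifies the augmented base locus of a nef and big line bundle on a projective manifold with the union of the subvarieties on which the bundle has degree zero. Collins and Tosatti \cite{CT15} proved the analogous statement for transcendental classes, and Dang \cite{Dan24} carried it over to forms that need not be closed. In the last setting there are no intersection numbers, and the numerical part of the statement has so far required hypotheses on the manifold. These hypotheses are the subject of this paper.

Let $X$ be a compact complex manifold of dimension $n$ with a Hermitian metric $\omega$. For a smooth real $(1,1)$-form $\theta$, let $\cH(\theta)$ be the set of Hermitian metrics in the $\ddbar$-class $[\theta]=\{\theta+\dc\f\}$. When this set is not empty, put
\[
v_+(X,\theta)=\sup_{\alpha\in\cH(\theta)}\int_X\alpha^n,\qquad
v_-(X,\theta)=\inf_{\alpha\in\cH(\theta)}\int_X\alpha^n .
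\]
If $\theta$ is nef, then $\cH(\theta_\e)\neq\varnothing$ for $\theta_\e:=(1-\e)\theta+\e\omega$ and $0<\e\le1$. Following Guedj and Lu \cite{GL22}, one sets
\[
\widehat v_-(X,\theta)=\inf_{0<\e\le1}v_-(X,\theta_\e).
\]
We write $\nH(\theta)$ for the non-Hermitian locus of $\theta$, and $\Null(\theta)$ for the union of the subvarieties on which $\theta$ is not big. Definitions, and the treatment of singular subvarieties, are given in Sect.~\ref{sect: prelim}. The main theorem of \cite{Dan24} reads as follows.

\begin{theorem}[Dang]\label{thm: dang}
Assume that
\begin{equation}\label{H}\tag{$H_X$}
v_+(X,\omega)<+\infty\quad\text{and}\quad v_-(V,\omega|_V)>0
\end{equation}
for all positive-dimensional closed submanifolds $V\subset X$. If $\theta$ is nef and $\widehat v_-(X,\theta)>0$, then $[\theta]$ is big and
\begin{equation}\label{eq: dang}
\nH(\theta)=\Null(\theta)=\bigcup_{\widehat v_-(V,\theta)=0}V .
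\end{equation}
\end{theorem}

The condition $v_+(X,\omega)<+\infty$ is called the \emph{bounded mass property}. It is also assumed in the bigness criteria of Guedj--Lu \cite{GL22} and Boucksom--Guedj--Lu \cite{BGL25}. Guedj and Lu asked whether $v_+(X,\omega)<+\infty$ and $v_-(X,\omega)>0$ always hold; see also \cite{AGL23}. Xia and Zhang \cite{XZ26} recently showed that the first property fails on a Hopf threefold, so \eqref{H} is a real restriction. To our knowledge, the question about $v_-$ has remained open.

Our main theorem needs no hypothesis on $X$. Instead of measuring the mass of a metric in $[\theta_\e]$ on its own, we divide it by the mass of a metric in $[\omega]$ with proportional volume form. For $\theta$ nef, we define the \emph{relative volume}
\begin{equation}\label{eq: vrel}
\vrel(X,\theta)=\inf\big\{c>0:\ \alpha^n=c\,\beta^n\text{ for some }0<\e\le1,\ \alpha\in\cH(\theta_\e),\ \beta\in\cH(\omega)\big\}.
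\end{equation}
We also let $\delta(\theta)$ be the largest $t$ for which $[\theta-t\omega]$ contains a positive current.

\begin{bigthm}\label{thmA}
Let $X$ be any compact complex manifold, and let $\theta$ be a smooth real $(1,1)$-form whose $\ddbar$-class is nef. Then $[\theta]$ is big if and only if $\vrel(X,\theta)>0$, and
\[
\nH(\theta)=\Null(\theta)=\bigcup_{\vrel(V,\theta)=0}V,
\]
where $V$ runs over the irreducible analytic subvarieties of positive dimension. Moreover, if $\theta\le\omega$, then
\begin{equation}\label{eq: quant}
\delta(\theta)^n\le\vrel(X,\theta)\le e\,n\,\delta(\theta).
\end{equation}
\end{bigthm}

Under \eqref{H}, the quantities $\vrel$ and $\widehat v_-$ are comparable on each subvariety, so Theorem~\ref{thmA} contains Theorem~\ref{thm: dang}. Both exponents of $\delta(\theta)$ in \eqref{eq: quant} are optimal. As a consequence, we obtain a Nakai--Moishezon criterion for nef classes on all compact complex manifolds (Corollary~\ref{cor: NM}).

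The equality $\nH(\theta)=\Null(\theta)$ is taken from \cite{CT15,Dan24}; what is new is the numerical criterion. Its proof starts from an idea of Chiose \cite{Chi16}, refined by Popovici \cite{Pop16}: combine Lamari's duality \cite{Lam99} with a Monge--Amp\`ere equation, and estimate the smallest eigenvalue of the solution. That method needs an upper bound for a mixed Monge--Amp\`ere mass. We avoid such a bound by iterating a construction which would otherwise increase a bounded functional by a fixed amount at every step.

\medskip
We next return to the unnormalized volume $\widehat v_-$, and show that the second half of \eqref{H} can be deleted from Theorem~\ref{thm: dang}.

\begin{bigthm}\label{thmB}
Let $(X,\omega)$ be a compact Hermitian manifold.
\begin{enumerate}
\item If $v_-(X,\omega)>0$, then $v_-(V,\omega|_V)>0$ for every positive-dimensional closed submanifold $V\subset X$.
\item Assume only that $v_+(X,\omega)<+\infty$. If $\theta$ is nef and $\widehat v_-(X,\theta)>0$, then $[\theta]$ is big and \eqref{eq: dang} holds.
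\end{enumerate}
\end{bigthm}

Part (1) is the counterpart for $v_-$ of the restriction theorem that Angella, Guedj and Lu \cite[Theorem A]{AGL23} proved for $v_+$.

\medskip
Our last result answers the question of Guedj and Lu about $v_-$.

\begin{bigthm}\label{thmC}
Let $\Omega=\{[z:w]\in\PP^3:\ z,w\in\C^2\setminus\{0\}\}$, and let $X$ be the quotient of $\Omega$ by the group generated by $[z:w]\mapsto[2z:w]$. Then $X$ is a compact complex threefold, and every Hermitian metric $\omega$ on $X$ satisfies
\[
v_+(X,\omega)<+\infty\quad\text{and}\quad v_-(X,\omega)=0 .
\]
For every $n\ge3$, the lower volume $v_-$ of any Hermitian metric on $X\times\PP^{n-3}$ vanishes as well.
\end{bigthm}

This threefold is the twistor space of a Hopf surface. No example exists in dimension at most two, where a Gauduchon metric gives $v_->0$. Taking $\theta=\omega$ in Theorem~\ref{thmC} yields a Hermitian class with $\nH(\theta)=\varnothing$ and $\widehat v_-(X,\theta)=0$. Hence \eqref{eq: dang} fails for nef and big forms in general, even under the bounded mass property, and $\vrel$ cannot be replaced by $\widehat v_-$ in Theorem~\ref{thmA}.

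One question is left open. We do not know whether the bounded mass property can be dropped from Theorem~\ref{thmB}(2), that is, whether $\widehat v_-(X,\theta)>0$ alone implies bigness. A positive answer would prove the semipositive case of a conjecture of Demailly and P\u aun; see Remark~\ref{rem: DP}.

\medskip
The paper is organized in the order of the theorems. Sect.~\ref{sect: prelim} collects definitions and the results that we quote. Theorem~\ref{thmA} is proved in Sect.~\ref{sect: null}, Theorem~\ref{thmB} in Sect.~\ref{sect: restriction}, and Theorem~\ref{thmC} in Sect.~\ref{sect: example}.

\subsection*{Notation}
Manifolds are connected, forms are smooth and real, and $\dc=i\ddbar$. In a coordinate chart, $B(a,r)$ is the closed Euclidean ball with center $a$ and radius $r$.

\section{Preliminaries}\label{sect: prelim}

\subsection{$\ddbar$-classes and their loci}
Let $\theta$ be a $(1,1)$-form, not necessarily closed. We denote by $\PSH(X,\theta)$ the set of quasi-plurisubharmonic (quasi-psh) functions $\f\not\equiv-\infty$ with $\theta+\dc\f\ge0$. The class $[\theta]$, or the form $\theta$, is called
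\begin{itemize}
\item \emph{Hermitian} if $\cH(\theta)\ne\varnothing$;
\item \emph{nef} if $[\theta+t\omega]$ is Hermitian for all $t>0$;
\item \emph{pseudoeffective} if $\PSH(X,\theta)\ne\varnothing$;
\item \emph{big} if $[\theta-t\omega]$ is pseudoeffective for some $t>0$.
\end{itemize}
Let $\mathcal G$ be the set of positive definite $(n-1,n-1)$-forms $\Theta$ with $\dc\Theta=0$ and $\int_X\omega\wedge\Theta=1$. It is not empty, by Gauduchon's theorem.

\begin{theorem}[{\cite[Lemme 3.3]{Lam99}; see also \cite[Sect.~1]{BGL25}}]
The class $[\theta]$ is pseudoeffective if and only if $\int_X\theta\wedge\Theta\ge0$ for all $\Theta\in\mathcal G$.
\end{theorem}

It follows that there is indeed a largest $t$ with $[\theta-t\omega]$ pseudoeffective, namely
\begin{equation}\label{eq: lamari}
\delta(\theta)=\inf_{\Theta\in\mathcal G}\int_X\theta\wedge\Theta .
\end{equation}
Thus $\theta$ is big if and only if $\delta(\theta)>0$, and $\delta(\theta)\ge0$ when $\theta$ is nef.

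Singular subvarieties are treated through a resolution, as in the proofs of \cite{Dan24}. For each irreducible analytic subvariety $V\subset X$ of positive dimension, fix an embedded resolution $\pi\colon X'\to X$, composed of blow-ups with smooth centers. Let $V'\subset X'$ be the smooth strict transform of $V$, and fix a Hermitian metric $\omega'$ on $V'$. When $V$ is smooth, we may take $\pi=\mathrm{id}$ and $\omega'=\omega|_V$. We say that $\theta|_V$ is big if $\pi^*\theta|_{V'}$ is big; this does not depend on the resolution. If $\theta$ is nef, then so is $\pi^*\theta|_{V'}$, and we put
\[
\vrel(V,\theta)=\vrel(V',\pi^*\theta|_{V'}),\qquad
\widehat v_-(V,\theta)=\widehat v_-(V',\pi^*\theta|_{V'}),
\]
both computed with the reference metric $\omega'$. Our results hold for all choices of $\pi$ and $\omega'$.

The \emph{null locus} $\Null(\theta)$ is the union of those $V$ for which $\theta|_V$ is not big. If $\theta$ is big, its \emph{non-Hermitian locus} $\nH(\theta)$ is the intersection of the sets $\{\f=-\infty\}$, where $\f$ has (almost) analytic singularities and $\theta+\dc\f$ dominates a Hermitian metric. If $\theta$ is not big, we set $\nH(\theta)=X$. The following result, which requires no volume hypothesis, is due to Collins and Tosatti \cite{CT15} for closed forms and to Dang in general.

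\begin{theorem}[{\cite[Theorem 1.1 and Sect.~2]{Dan24}}]\label{thm: CT}
Let $\theta$ be nef and big on a compact complex manifold. Then $\nH(\theta)=\Null(\theta)$. This set is analytic, and it is empty if and only if $[\theta]$ is Hermitian.
\end{theorem}

\subsection{Monge--Amp\`ere volumes}
We will use the following two results.

\begin{theorem}[\cite{TW10}]\label{thm: TW}
Let $[\eta]$ be a Hermitian class and $\mu$ a smooth positive volume form on $X$. Then there are $\alpha\in\cH(\eta)$ and $c>0$ with $\alpha^n=c\mu$.
\end{theorem}

\begin{theorem}[{\cite[Proposition 3.2 and Theorem 3.7]{GL22}, \cite[Theorem A]{AGL23}}]\label{thm: GL}
Each of the conditions $v_+(X,\omega)<+\infty$ and $v_-(X,\omega)>0$ is independent of $\omega$ and is a bimeromorphic invariant. The first one passes to closed submanifolds.
\end{theorem}

The two volumes of a nef form are related as follows.

\begin{lemma}\label{lem: compare}
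If $\theta$ is nef, then $\widehat v_-(X,\theta)\ge v_-(X,\omega)\,\vrel(X,\theta)$. If in addition $v_+(X,\omega)<+\infty$, then $\widehat v_-(X,\theta)\le v_+(X,\omega)\,\vrel(X,\theta)$.
\end{lemma}

\begin{proof}
Given $\alpha\in\cH(\theta_\e)$, Theorem~\ref{thm: TW} provides $\beta\in\cH(\omega)$ and $c>0$ with $\alpha^n=c\beta^n$. Then $\int_X\alpha^n\ge\vrel(X,\theta)\,v_-(X,\omega)$, which gives the first inequality. For any $c,\alpha,\beta$ as in \eqref{eq: vrel}, we have $\widehat v_-(X,\theta)\le\int_X\alpha^n\le c\,v_+(X,\omega)$, which gives the second.
\end{proof}

\subsection{Growth of quasi-psh functions}
Recall that $\{\f\in\PSH(X,\omega):-A\le\sup_X\f\le A\}$ is compact in $L^1(X)$ for every $A\ge0$; see \cite[Chapter 8]{GZ17}. We need the following standard consequence.

\begin{lemma}\label{lem: growth}
Fix a chart of $X$ containing $B(0,4)$. There is $C>0$ such that, for all $\f\in\PSH(X,\omega)$, $|a|\le1$ and $0<r\le R\le1$,
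\[
\sup_X\f\le\sup_{B(a,1)}\f+C,\qquad
\sup_{B(a,R)}\f\le\sup_{B(a,r)}\f+C\log\frac Rr+C .
\]
\end{lemma}

\begin{proof}
Normalize $\sup_X\f=0$. The first inequality follows from the uniform $L^1$ bound on $\f$. Choose a smooth function $\rho$ with $\dc\rho\ge\omega$ on $B(0,4)$. The function $m(t)=\sup_{B(a,e^t)}(\f+\rho)$ is convex for $t\le\log2$. Its slope on $(-\infty,0]$ is therefore at most $(m(\log2)-m(0))/\log2$, which is uniformly bounded by the first inequality. Since $\rho$ is bounded, the second inequality follows.
\end{proof}

\section{Null loci and the relative volume}\label{sect: null}

\subsection{A bigness criterion}

\begin{theorem}\label{thm: big}
Let $\theta$ be nef, and let $\Lambda\ge1$ satisfy $\theta\le\Lambda\omega$. Then
\[
\min\{1,\delta(\theta)\}^n\le\vrel(X,\theta)\le e\,n\,\Lambda^{n-1}\,\delta(\theta).
\]
In particular, $\theta$ is big if and only if $\vrel(X,\theta)>0$.
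\end{theorem}

\begin{proof}
We proceed in four steps.

\smallskip
\textbf{Step 1:} \emph{The lower bound.}
Put $t=\min\{1,\delta(\theta)\}$ and take $\psi\in\PSH(X,\theta-t\omega)$. Let $\alpha=\theta_\e+\dc\f$ and $\beta=\omega+\dc u$ be Hermitian metrics with $\alpha^n=c\beta^n$. Consider the quasi-psh function
\[
f=(1-\e)\psi+tu-\f,
\]
where the first term is omitted if $\e=1$. Since $(1-\e)t+\e\ge t$, we have $\dc f\ge t\beta-\alpha$ as currents.

Let $x_0$ be a maximum point of $f$. If $t\beta-\alpha$ were positive on some tangent vector at $x_0$, then $f$ would be strictly subharmonic on a small holomorphic disc through $x_0$, contradicting the maximum principle. Hence $\alpha\ge t\beta$ at $x_0$, and so $c\ge t^n$.

\smallskip
\textbf{Step 2:} \emph{A bounded functional.}
For the upper bound, fix $\Theta\in\mathcal G$ and $0<\e\le1$. Let $\nu=\omega\wedge\Theta$, which is a probability measure, and define
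\[
E(\beta)=\int_X\log\frac{\beta^n}{\omega^n}\;\nu,\qquad\beta\in\cH(\omega).
\]
Since $\Theta$ is positive definite, there is $C_\Theta>0$ such that $\frac{\beta\wedge\omega^{n-1}}{\omega^n}\,\nu\le C_\Theta\,\beta\wedge\Theta$ for every Hermitian metric $\beta$. For $\beta\in\cH(\omega)$, Stokes' theorem gives $\int_X\beta\wedge\Theta=1$. By the arithmetic--geometric mean inequality and Jensen's inequality,
\begin{equation}\label{eq: Ebound}
E(\beta)\le n\log\int_X\frac{\beta\wedge\omega^{n-1}}{\omega^n}\;\nu\le n\log C_\Theta .
\end{equation}
Thus $E$ is bounded above on $\cH(\omega)$. The size of the bound will play no role.

\smallskip
\textbf{Step 3:} \emph{From $[\omega]$ to $[\theta_\e]$ and back.}
Let $\beta\in\cH(\omega)$. By Theorem~\ref{thm: TW}, there are $\alpha\in\cH(\theta_\e)$ and $c>0$ with $\alpha^n=c\beta^n$. By definition, $c\ge\vrel(X,\theta)$. Write $\alpha=\theta_\e+\dc\f$, put $s=1/n$, and set
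\[
\beta'=\omega+\frac{1-s}{\Lambda}\,\dc\f
=s\omega+\frac{1-s}{\Lambda}\,\alpha+\frac{1-s}{\Lambda}\,(\Lambda\omega-\theta_\e).
\]
As $\theta_\e\le\Lambda\omega$, we have $\beta'\ge s\omega+\frac{1-s}{\Lambda}\alpha$. In particular $\beta'\in\cH(\omega)$.

Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $\alpha$ with respect to $\omega$. Using $(1-1/n)^{n-1}\ge1/e$, we get
\[
\frac{(\beta')^n}{\alpha^n}\ge\prod_{j=1}^n\Big(\frac s{\lambda_j}+\frac{1-s}\Lambda\Big)
\ge\frac s{\lambda_1}\Big(\frac{1-s}{\Lambda}\Big)^{n-1}
\ge\frac1{e\,n\,\Lambda^{n-1}\lambda_1}.
\]
On the other hand, $\lambda_1\omega\le\alpha$, so that
\[
\int_X\lambda_1\,\nu\le\int_X\alpha\wedge\Theta=\int_X\theta_\e\wedge\Theta=:d_\e .
\]
Jensen's inequality yields $\int_X\log\lambda_1\,\nu\le\log d_\e$. Since $\alpha^n=c\beta^n$, we conclude that
\begin{equation}\label{eq: gain}
E(\beta')\ge E(\beta)+\log\frac{c}{e\,n\,\Lambda^{n-1}d_\e}.
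\end{equation}

\smallskip
\textbf{Step 4:} \emph{Iteration.}
Suppose that $\vrel(X,\theta)>e\,n\,\Lambda^{n-1}d_\e$. By \eqref{eq: gain}, passing from $\beta$ to $\beta'$ then increases $E$ by at least a positive constant independent of $\beta$. Repeating the construction contradicts \eqref{eq: Ebound}. Therefore
\[
\vrel(X,\theta)\le e\,n\,\Lambda^{n-1}\Big((1-\e)\int_X\theta\wedge\Theta+\e\Big).
\]
We let $\e\to0$, take the infimum over $\Theta\in\mathcal G$, and apply \eqref{eq: lamari}.
\end{proof}

\begin{example}
Let $X$ be a torus with a flat metric $\omega$, and let $\theta$ be a constant form with eigenvalues $0\le\lambda_1\le\dots\le\lambda_n\le1$. Then $\delta(\theta)=\lambda_1$ and $\vrel(X,\theta)=\lambda_1\cdots\lambda_n$. The choices $(\lambda,\dots,\lambda)$ and $(\lambda,1,\dots,1)$ show that neither exponent in \eqref{eq: quant} can be improved.
\end{example}

\subsection{Proof of Theorem~\ref{thmA}}
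The bigness criterion is part of Theorem~\ref{thm: big}. If $\theta\le\omega$, then $\delta(\theta)\le1$ by \eqref{eq: lamari}, and \eqref{eq: quant} is the case $\Lambda=1$ of that theorem.

Theorem~\ref{thm: big} holds on every compact complex manifold, so we may apply it on the resolution $V'$ of any subvariety $V$. It shows that $\theta|_V$ fails to be big exactly when $\vrel(V,\theta)=0$. Hence
\[
\Null(\theta)=\bigcup_{\vrel(V,\theta)=0}V .
\]
If $\theta$ is big, then $\nH(\theta)=\Null(\theta)$ by Theorem~\ref{thm: CT}. If it is not, both sets equal $X$. \qed

\subsection{A Nakai--Moishezon criterion}
The next statement is the analogue, without \eqref{H}, of the criterion for nef classes in \cite[Sect.~3]{Dan24}.

\begin{corollary}\label{cor: NM}
A nef class $[\theta]$ on a compact complex manifold $X$ is Hermitian if and only if $\vrel(V,\theta)>0$ for every irreducible analytic subvariety $V\subset X$ of positive dimension.
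\end{corollary}

\begin{proof}
By Theorem~\ref{thmA}, the condition means that $\nH(\theta)=\varnothing$. We conclude by Theorem~\ref{thm: CT}.
\end{proof}

\section{The lower volume of a submanifold}\label{sect: restriction}

\subsection{Bounding the lower volume by an obstacle}
The following lemma is a smooth version of the fact that the Monge--Amp\`ere measure of an envelope is carried by its contact set; compare \cite[Theorem 2.3]{GL22}.

\begin{lemma}\label{lem: obstacle}
Let $h\in\mathcal C^\infty(X)$ and let $K\subset X$ be compact. Assume that, for every smooth $\f$ with $\omega+\dc\f>0$, all maximum points of $\f-h$ lie in $K$. Then
\[
v_-(X,\omega)\le\int_{K^+}(\omega+\dc h)^n,\qquad\text{where }K^+=K\cap\{\omega+\dc h\ge0\}.
\]
\end{lemma}

\begin{proof}
Fix $\eta>0$. Since $K^+$ is compact, there is a smooth positive volume form $\mu$ with $\mu\ge(\omega+\dc h)^n$ on $K^+$ and $\int_X\mu\le\int_{K^+}(\omega+\dc h)^n+\eta$. By Theorem~\ref{thm: TW}, we can solve $(\omega+\dc\f)^n=c\mu$ with $\omega+\dc\f>0$.

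At a maximum point of $\f-h$, we have $0<\omega+\dc\f\le\omega+\dc h$. This point therefore lies in $K^+$, and $c\mu\le\mu$ there. Hence $c\le1$, and $v_-(X,\omega)\le c\int_X\mu\le\int_X\mu$. It remains to let $\eta\to0$.
\end{proof}

\subsection{Restriction theorem}

\begin{theorem}\label{thm: restriction}
Let $V\subset X$ be a closed submanifold of dimension $k$, with $0<k<n$. There is a constant $C_V>0$ such that
\[
v_-(X,\omega)\le C_V\,v_-(V,\omega|_V).
\]
\end{theorem}

\begin{proof}
We build an obstacle whose contact points lie in a thin tube around $V$.

\smallskip
\textbf{Step 1:} \emph{The constants and the obstacle.}
Choose finitely many charts $z=(x,y)\in\C^k\times\C^{n-k}$, each containing $B(0,4)$, in which $V=\{y=0\}$, and such that the open sets $\{|z|<1\}$ cover $V$. Let $q\ge0$ be a smooth function on $X$, positive outside $V$, and equal to the squared distance to $V$ near $V$.

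Since $q$ vanishes to second order along $y=0$, its derivatives $q_{x\bar x}$, $q_{x\bar y}$ and $q_{y\bar y}$ are $O(|y|^2)$, $O(|y|)$ and $O(1)$ respectively. Hence there is $C_0\ge1$ such that, on $B(0,4)$ in each chart,
\begin{equation}\label{eq: q}
C_0^{-1}|y|^2\le q\le C_0|y|^2,\qquad \dc q\le C_0\big(|y|^2\omega+\dc|y|^2\big).
\end{equation}
Put $\eta=1/(2C_0)$. By Lemma~\ref{lem: growth}, there is $C_1>0$ such that, in each chart,
\begin{equation}\label{eq: doubling}
\sup_{B(a,R)}\f\le\sup_{B(a,\eta R)}\f+C_1
\end{equation}
for all $\f\in\PSH(X,\omega)$, $|a|\le1$ and $0<R\le1$. Set
\[
\kappa=2(C_1+1),\qquad\Lambda=1+C_0^2\kappa .
\]

Now let $\beta\in\cH(\omega|_V)$, and write $\beta=(\omega+\dc u)|_V$ with $u\in\mathcal C^\infty(X)$. We stress that $C_0$, $\kappa$ and $\Lambda$ do not depend on $u$. For small $r>0$, define
\[
h_r=\Lambda u+\frac q{r^2},\qquad K_r=\{q\le\kappa r^2\}.
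\]

\smallskip
\textbf{Step 2:} \emph{Location of the contact points.}
We claim that $h_r$ and $K_r$ satisfy the hypothesis of Lemma~\ref{lem: obstacle} once $r$ is small enough, depending on $u$.

Let $\f$ be a smooth $\omega$-psh function and $z_0$ a maximum point of $\f-h_r$. After adding a constant to $\f$, we have $\f\le h_r$ with equality at $z_0$. On a coordinate ball $B(a,r)$ with $a\in V$ and $|a|\le1$, we have $\f\le\Lambda\sup_X|u|+C_0$. Lemma~\ref{lem: growth} then gives $\sup_X\f\le C_u+C\log(1/r)$, with constants independent of $\f$ and $r$. Evaluating at $z_0$, we obtain
\[
q(z_0)\le r^2\big(C_u+\Lambda\sup\nolimits_X|u|+C\log(1/r)\big).
\]
So $z_0$ approaches $V$ as $r\to0$, uniformly in $\f$.

For small $r$, we may thus write $z_0=(x_0,y_0)$ in one of the charts, with $|z_0|<1$, and assume that the oscillation of $\Lambda u$ on $B(a,R)$ is at most $1$, where $a=(x_0,0)$ and $R=|y_0|$. If $R=0$, there is nothing to prove. Otherwise, \eqref{eq: q} shows that $q\le C_0\eta^2R^2\le q(z_0)/4$ on $B(a,\eta R)$. By \eqref{eq: doubling},
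\[
\Lambda u(z_0)+\frac{q(z_0)}{r^2}=\f(z_0)\le\sup_{B(a,\eta R)}h_r+C_1
\le\Lambda u(z_0)+1+\frac{q(z_0)}{4r^2}+C_1 .
\]
Hence $q(z_0)\le\kappa r^2$, which proves the claim.

\smallskip
\textbf{Step 3:} \emph{The mass in the tube.}
For small $r$, the tube $K_r$ is covered by the sets $\{|z|<1\}$. In each chart, $K_r\cap\{|z|<1\}$ is contained in
\[
P_r=\{|x|\le1,\ |y|^2\le C_0\kappa r^2\}.
\]
By \eqref{eq: q} and the choice of $\Lambda$, we have on $P_r$
\[
\omega+\dc h_r\le\gamma_r:=\Lambda(\omega+\dc u)+C_0r^{-2}\dc|y|^2 .
\]
In particular, $(\omega+\dc h_r)^n\le\gamma_r^n$ at the points of $P_r$ where $\omega+\dc h_r\ge0$.

The pullback of $\gamma_r$ under $(x,\xi)\mapsto(x,r\xi)$ converges uniformly, as $r\to0$, to the positive definite form $\Lambda\beta+C_0\dc|\xi|^2$ on $\{|x|\le1,\ |\xi|^2\le C_0\kappa\}$. Hence $\gamma_r>0$ on $P_r$ for small $r$, and
\[
\lim_{r\to0}\int_{P_r}\gamma_r^n
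=\binom nk\Lambda^kC_0^{n-k}\int_{|x|\le1}\beta^k\int_{|\xi|^2\le C_0\kappa}(\dc|\xi|^2)^{n-k}.
\]
We apply Lemma~\ref{lem: obstacle}, sum over the charts, and let $r\to0$. This gives $v_-(X,\omega)\le C_V\int_V\beta^k$ with $C_V$ independent of $\beta$. Taking the infimum over $\beta$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}
Part (1) follows from Theorem~\ref{thm: restriction}.

For part (2), note that $\theta_1=\omega$, so $v_-(X,\omega)\ge\widehat v_-(X,\theta)>0$. Let $V\subset X$ be an irreducible subvariety of positive dimension, with resolution $V'\subset X'$. By Theorem~\ref{thm: GL}, Hermitian metrics on $X'$ have $v_->0$ and $v_+<+\infty$. By part (1) and Theorem~\ref{thm: GL} again,
\[
0<v_-(V',\omega')\le v_+(V',\omega')<+\infty .
\]
Lemma~\ref{lem: compare}, applied on $V'$, shows that $\widehat v_-(V,\theta)=0$ if and only if $\vrel(V,\theta)=0$. This includes the case $V=X$, so both conclusions follow from Theorem~\ref{thmA}. \qed

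\medskip
We can now say exactly when \eqref{eq: dang} holds for all nef forms on a manifold with bounded mass.

\begin{corollary}
Assume that $v_+(X,\omega)<+\infty$. Then \eqref{eq: dang} holds for every nef form $\theta$ if and only if $v_-(X,\omega)>0$.
\end{corollary}

\begin{proof}
If $v_-(X,\omega)>0$, the preceding argument applies to every nef $\theta$. If $v_-(X,\omega)=0$, then \eqref{eq: dang} fails for $\theta=\omega$: its left-hand side is empty, and its right-hand side is $X$.
\end{proof}

\begin{remark}\label{rem: DP}
Demailly and P\u aun \cite[Conjecture 0.8]{DP04} conjectured that a closed nef form with $\int_X\theta^n>0$ is big on any compact complex manifold. Suppose that $\theta$ is closed and semipositive, and choose $0<c\le1$ with $c\theta\le\omega$, so that $c\theta\le\theta_\e$. Given $\alpha=\theta_\e+\dc\f\in\cH(\theta_\e)$, the largest $c\theta$-psh function below $\f$ is bounded. Its Monge--Amp\`ere measure has mass $c^n\int_X\theta^n$, and is dominated by $\alpha^n$ by \cite[Lemma 1.2 and Theorem 2.3]{GL22}. Hence $\widehat v_-(X,\theta)\ge c^n\int_X\theta^n$. Removing the bounded mass property from Theorem~\ref{thmB}(2) would therefore prove the conjecture for semipositive forms.
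\end{remark}

\section{A threefold with vanishing lower volume}\label{sect: example}

\subsection{Extension of hyperplanes}
We first show that positivity of the lower volume forces certain local hypersurfaces to extend to global ones. The statement is in the spirit of Andreotti's algebraization theorems for pseudoconcave spaces \cite{And63}. The first step of the proof is a version of Demailly's mass concentration technique \cite{Dem93}.

\begin{theorem}\label{thm: hyperplane}
Let $(X,\omega)$ be a compact Hermitian manifold of dimension $n\ge3$ with $v_-(X,\omega)>0$. Suppose that an open subset of $X$ is identified with a neighborhood $U$ of a line $L\subset\PP^n$. Let $H\subset\PP^n$ be a hyperplane containing $L$. Then some proper closed analytic subset of $X$ contains a nonempty open subset of $H\cap U$.
\end{theorem}

\begin{proof}
Choose affine coordinates $(x,y)=(x_1,\dots,x_{n-1},y)$ in which $H=\{y=0\}$ and $L$ is the closure of the $x_1$-axis. After shrinking $U$, there is $M>0$ such that
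\[
\omega\le M\omega_{\rm FS}\ \text{ on }U,\qquad\text{where }\omega_{\rm FS}=\dc\log(1+|x|^2+|y|^2).
\]
Fix an integer $N\ge1$ with $(4\pi M)^n/N<v_-(X,\omega)$, and put
\[
A=\frac{2M}N,\qquad G(x,y)=(x_1^N,\dots,x_{n-1}^N,y).
\]

\smallskip
\textbf{Step 1:} \emph{An $\omega$-psh function with a prescribed pole.}
Let $K\subset U$ be a small closed ball centered at the origin. Let $0\le\chi\le1$ be a cutoff function, compactly supported in $U\cap\C^n$ and equal to $1$ near $K$. For $0<r\le1$, define a smooth function on $X$ by
\[
h_r=\chi\cdot\big(A\log(|G|^2+r^2)-M|x|^2-M|y|^2\big).
\]
As $r$ decreases to $0$, these functions decrease to a function $h_0$ which is finite and continuous away from the origin.

On $K$, we have $\omega+\dc h_r\le A\,\dc\log(|G|^2+r^2)$. The map $G\colon\C^n\to\C^n$ has degree $N^{n-1}$, and $(\dc\log(|\zeta|^2+r^2))^n$ has total mass $(2\pi)^n$ on $\C^n$. Hence
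\[
\int_{K\cap\{\omega+\dc h_r\ge0\}}(\omega+\dc h_r)^n\le(2\pi A)^nN^{n-1}=\frac{(4\pi M)^n}N<v_-(X,\omega).
\]
So the hypothesis of Lemma~\ref{lem: obstacle} fails. After adding a constant, we find a smooth $\omega$-psh function $\f_r\le h_r$ with equality at some point outside $K$. In particular,
\[
-\infty<\inf_{X\setminus K}h_0\le\sup_X\f_r\le\sup_Xh_1 .
\]
Along a sequence $r\to0$, the functions $\f_r$ converge in $L^1$ to some $\f\in\PSH(X,\omega)$. For each $s>0$, we have $\f\le h_s$ almost everywhere, hence everywhere. Letting $s\to0$ gives
\begin{equation}\label{eq: pole}
\f\le A\log|G|^2\quad\text{on }K .
\end{equation}

\smallskip
\textbf{Step 2:} \emph{Propagation of the pole along lines.}
Choose $0<\eta<1$ so small that, for $a\in\C^{n-2}$ and $y\in\C$ with $|a|,|y|<\eta$, the projective line through the points $(t,ta,y)$, $t\in\C$, is contained in $U$. The function
\[
f(t)=\f(t,ta,y)+M\log\big(1+|t|^2(1+|a|^2)+|y|^2\big)
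\]
is subharmonic on $\C$, or identically $-\infty$. Since $\f$ is bounded above, $f\le M\log|t|^2+O(1)$ at infinity. By the three circles theorem, for $0<r\le1$,
\begin{equation}\label{eq: three}
\sup_{|t|\le1}f\le\sup_{|t|\le r}f-M\log r^2 .
\end{equation}

Take $y\ne0$ and $r=|y|^{1/N}$. After decreasing $\eta$, the points $(t,ta,y)$ with $|t|\le r$ lie in $K$, and they satisfy $|G|^2\le n|y|^2$. Combining \eqref{eq: pole} and \eqref{eq: three}, we get for $|t|\le1$
\[
\f(t,ta,y)\le\Big(A-\frac MN\Big)\log|y|^2+C=\frac MN\log|y|^2+C,
\]
with $C$ independent of $t$, $a$ and $y$.

\smallskip
\textbf{Step 3:} \emph{Conclusion.}
The points $(t,ta,y)$ with $0<|t|<1$ and $|a|,|y|<\eta$ form an open set $W\subset U$ which meets $H$. By Step 2, there is $c>0$ such that the Lelong number of $\f$ is at least $c$ at every point of $W\cap H$. By Siu's theorem \cite{Siu74}, the set of points of $X$ where this Lelong number is at least $c$ is a closed analytic subset. It is proper, because $\f\not\equiv-\infty$.
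\end{proof}

\subsection{Proof of Theorem~\ref{thmC}}
Write $z=(z_0,z_1)$, $w=(w_0,w_1)$ and $\gamma[z:w]=[2z:w]$. The function
\[
s=\log|z|^2-\log|w|^2\colon\Omega\to\mathbb R
\]
is proper and satisfies $s\circ\gamma=s+\log4$. Hence $\langle\gamma\rangle$ acts freely and properly discontinuously on $\Omega$, with compact quotient $X$. By Theorem~\ref{thm: GL}, each assertion about $X$ need only be checked for one metric.

\smallskip
\textbf{Step 1:} \emph{The upper volume is finite.}
We argue as in \cite{AGL23} for metrics with $\dc\omega\ge0$. The forms
\[
\omega_1=\dc\log|z|^2,\qquad\omega_2=\dc\log|w|^2,\qquad\zeta=i\partial s\wedge\bar\partial s
\]
on $\Omega$ are semipositive and $\gamma$-invariant. The kernel of $\omega_1+\omega_2$ is tangent to the curves $\lambda\mapsto[\lambda z:w]$, on which $\partial s\neq0$. So $\omega=\omega_1+\omega_2+\zeta$ defines a Hermitian metric on $X$.

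Since $\omega_1^2=\omega_2^2=\zeta^2=0$ and $\dc s=\omega_1-\omega_2$, we have
\[
\dc\omega=\dc\zeta=-(\dc s)^2=2\,\omega_1\wedge\omega_2,\qquad
\dc(\omega^2)=2(\omega_1+\omega_2)\wedge\dc\zeta=0 .
\]
For smooth $\f$, Stokes' theorem then gives
\[
\int_X(\omega+\dc\f)^3=\int_X\omega^3+3\int_X\omega\wedge(\dc\f)^2
=\int_X\omega^3-6\int_Xi\partial\f\wedge\bar\partial\f\wedge\omega_1\wedge\omega_2 .
\]
The last integral is nonnegative, so $v_+(X,\omega)=\int_X\omega^3<+\infty$.

\smallskip
\textbf{Step 2:} \emph{The lower volume is zero.}
The open set $U=\{|s|<\log2\}\subset\Omega$ embeds in $X$. It contains the line $L=\{z=w\}$, which lies in the plane $H=\{z_0=w_0\}$.

Suppose that $v_-(X,\omega)>0$. By Theorem~\ref{thm: hyperplane}, there is a proper, closed, $\gamma$-invariant analytic subset $Z\subset\Omega$ containing a nonempty open subset of $H\cap\Omega$. Now $H\cap\Omega$ is a plane with two points removed, so it is connected, and therefore $H\cap\Omega\subset Z$. By invariance,
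\[
\{z_0=2^kw_0\}\cap\Omega\subset Z\qquad\text{for all }k\in\mathbb Z .
\]
Fix $z_1\ne0$, $w_0\ne0$ and $w_1\in\C$. The curve $\tau\mapsto[\tau:z_1:w_0:w_1]$, $\tau\in\C$, lies in $\Omega$. It meets $Z$ at the parameters $\tau=2^kw_0$, which accumulate at $\tau=0$. Hence the whole curve lies in $Z$. These curves fill a dense subset of $\Omega$, so $Z=\Omega$, a contradiction. Thus $v_-(X,\omega)=0$.

\smallskip
Finally, $X$ is a closed submanifold of $X\times\PP^{n-3}$. The last assertion of the theorem therefore follows from Theorem~\ref{thmB}(1). \qed

\end{document}
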